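\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\uu}{\overline{u}}
\newcommand{\lu}{\underline{u}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title[Hydrodynamic limit of the Borodin--Ferrari dynamics]{A short proof of the hydrodynamic limit for the Borodin--Ferrari dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

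\begin{document}

\begin{abstract}
The Borodin--Ferrari dynamics is a Markov evolution of interlaced
particles, or equivalently a $(2+1)$-dimensional growth model, in the
Anisotropic KPZ class. Lerouvillois and Toninelli proved that its
rescaled height function converges almost surely, for all times, to the
viscosity solution of a Hamilton--Jacobi equation with non-convex
Hamiltonian. We give a short, self-contained proof of their theorem. It
needs no stationary measures, no bound on the speed of propagation and no
equicontinuity estimate. The process is compared, in small space-time
boxes, with the evolution of a wedge, whose limit shape is given by the
area of the intersection of two discs.
\end{abstract}

\maketitle

\section{Introduction}

The growth model introduced by Borodin and Ferrari \cite{BF} can be
described as a two-dimensional array of interlaced particles that make
totally asymmetric jumps of unbounded length. It is a standard example in
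the Anisotropic KPZ universality class. Under hyperbolic scaling, its
height function follows the Hamilton--Jacobi equation
\begin{equation*}
\partial_t u+v(\nabla u)=0 .
\end{equation*}
The function $v$ is neither convex nor concave, so the usual subadditive
arguments are not available. It is also singular at zero particle density.

The limit was found in \cite{BF} for one special initial condition, which
we call the wedge. Legras and Toninelli \cite{LeT} treated smooth profiles
up to the first shock, and convex profiles for all times. The general case
is a theorem of Lerouvillois and Toninelli \cite{LT}. Their proof, like
those of \cite{Zhang,Ler} for two related models, builds on the method of
Rezakhanlou \cite{Rez}. It combines a space-time locality property with
four other ingredients:
\begin{itemize}
\item estimates on the speed of propagation, based on \cite{LeT};
\item a compactness argument that handles all initial profiles at once;
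\item the hydrodynamic limit for linear profiles, which relies on the
stationarity of the Gibbs measures on lozenge tilings \cite{Ton}, on the
computation of their speed \cite{CF} and on a variance bound \cite{CFT};
\item a uniqueness theorem for a weakened notion of viscosity solution.
\end{itemize}

We prove the same theorem without these four ingredients, starting from
two observations. The first is that the dynamics is \emph{oriented}: the
height at $(x_1,x_2,t)$ is influenced only by points that precede it in
all three coordinates. Hence the difference of two evolutions cannot have
a strict maximum at the last corner of a space-time box. If a viscosity
inequality failed at some point, comparison with an evolution of slightly
tilted gradient would produce such a maximum. The speed at which
information travels plays no role here.

The second observation is that this argument uses only the gradient of
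the comparison solution at one point, so that solution need not be linear.
Translates of the wedge provide all the gradients that are needed. The
evolution of the wedge has an explicit law, from which we compute its
limit shape, and with it the function $v$, by elementary means.

Several steps come from earlier work. The maximum principle of Section
\ref{sec:max} is a variant of the locality property of
\cite[Section 3.2]{LT}, and a tilted slope also appears in
\cite[Section 5.2]{LT}. The count of chains in Section \ref{sec:bound} is
classical for the Hammersley process \cite{Sep} and is used in
\cite{LT} too. The law of the wedge is due to \cite{BF,WW}, and its limit
shape to \cite{BF}; we derive the latter from the arcsine asymptotics of
Charlier polynomials, as in \cite{Led,Har}. Relaxed limits and their use
for monotone schemes go back to \cite{BP,BS}. Calder \cite{Cal} used
backward neighborhoods in a similar way for the longest chain problem. In
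one dimension, deducing the general hydrodynamic limit from special
self-similar solutions is a known strategy \cite{BGRS}. Our contribution
is the direct passage from the wedge to arbitrary profiles. All the facts
about the model that enter the proof are proved below.

\medskip
{\bf Organization of the article.} Section \ref{sec:model} defines the
model and states the theorem. Section \ref{sec:micro} contains the maximum
principle and a lower bound on the height. The wedge is studied in Section
\ref{sec:wedge}, and the theorem is proved in Section \ref{sec:ident}. For
completeness, the Appendix recalls the proof of the textbook comparison
principle for viscosity solutions.

\section{The model and the main result}\label{sec:model}

\subsection{The Borodin--Ferrari dynamics}

Particles live on horizontal lines labeled by $\ell\in\Z$, and the sites
of line $\ell$ have horizontal coordinates in $\Z+\ell/2$. A site holds at
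most one particle. Configurations are interlaced: between two consecutive
particles of a line there is exactly one particle of each adjacent line.
Every site carries an independent Poisson clock of rate one. When the
clock of an empty site rings, the first particle to its right on the same
line jumps to it, provided that the interlacing is preserved.

Let $e_1,e_2$ be the unit vectors of $\Z^2$ and let $\one=e_1+e_2$. We
label by $x\in\Z^2$ the site of line $x_2-x_1$ with horizontal coordinate
$(x_1+x_2)/2-1$, so that $x+\one$ is the right neighbor of $x$. The set of
rings is denoted by $W\subset\Z^2\times(0,\infty)$. We always assume that
$W$ is locally finite and that its times are distinct, which holds almost
surely. Inequalities between vectors, strict or not, hold in each
coordinate.

\subsection{Height function}

\begin{defi}
A \emph{height function} is a map $h:\Z^2\to\Z$ such that
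\begin{equation}\label{eq:height}
h(x-e_i)\le h(x)\le h(x-\one)+1\qquad (x\in\Z^2,\ i=1,2).
\end{equation}
For an integer $M\ge1$, $\Gamma_M$ is the set of height functions with
$h(x+M\one)\le h(x)+M-1$ for all $x$.
\end{defi}

By \eqref{eq:height}, the increments of $h$ in the directions
$e_1,e_2,\one$ are $0$ or $1$. As in \cite[Section 2.2]{LT}, an interlaced
configuration is encoded by a height function, unique up to an additive
constant, such that the site $x$ is occupied if and only if
$h(x)=h(x-\one)$. Thus $h\in\Gamma_M$ means that consecutive particles of
a line are at distance at most $M$. The height $h(x)$ drops by one when a
particle passes between the sites $x$ and $x+\one$, and a jump is allowed
exactly when \eqref{eq:height} is preserved.

Set $\mu_y(h)=\max\{h(y-e_1),h(y-e_2)\}$, and define $U_yh$ by
\begin{equation}\label{eq:update}
U_yh(y+j\one)=\min\{h(y+j\one),\ \mu_y(h)+j\}\qquad (j=0,1,2,\dots)
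\end{equation}
and by $U_yh=h$ at all other sites.

\begin{lem}\label{lem:update}
The map $U_y$ preserves the set of height functions, and a ring at $y$
changes $h$ into $U_yh$.
\end{lem}

\begin{proof}
We have $\mu_y(h)\in\{h(y),h(y)-1\}$. In the first case $U_yh=h$, and no
jump to $y$ is allowed because $h(y)$ cannot be lowered. In the second
case $y$ is empty, and $U_y$ lowers by one the heights at those sites
$y+j\one$ for which $h(y+j\one)=h(y)+j$. These are $y$ and the following
sites up to, but excluding, the next occupied one. So $U_y$ performs the
jump of the next particle to $y$. Finally, at a lowered site $x=y+j\one$,
\[
h(x-e_i)\le h(y-e_i)+j\le \mu_y(h)+j=U_yh(x),\qquad
U_yh(x+\one)\le U_yh(x)+1,
\]
so \eqref{eq:height} is preserved.
\end{proof}

Let $H^K(\cdot,t;h,W)$ be obtained from $h$ by applying, in chronological
order, the maps $U_y$ for all $(y,s)\in W$ with $\|y\|_\infty\le K$ and
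$s\le t$. The map $U_y$ preserves order, commutes with the addition of
integers and satisfies $U_yh\le h$. Hence $H^K$ is non-increasing in $t$
and in $K$. The height at time $t$ is
\begin{equation*}
H(x,t;h,W)=\lim_{K\to\infty}H^K(x,t;h,W).
\end{equation*}
This is the construction of \cite[Section 2.3]{Ton}. It agrees with the
graphical construction of \cite[Section 2.3]{LeT}, used in \cite{LT}:
there, each particle position is an infimum over finite sets of rings, so
it is the limit of the positions obtained from the clocks in larger and
larger boxes. Proposition \ref{prop:bound} shows that $H$ is almost surely
finite for all $h\in\Gamma_M$.

\subsection{Slopes and speed}

Let $\bar\Gamma_M$ be the set of functions $f:\R^2\to\R$ that are
non-decreasing in each coordinate and satisfy
$f(x+\lambda\one)-f(x)\le(1-1/M)\lambda$ for all $x$ and $\lambda\ge0$.
They are Lipschitz, with slopes in the triangle
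\[
\T_M=\{\rho\in\R^2:\ \rho\ge0,\ \rho_1+\rho_2\le 1-1/M\}.
\]
On $\T=\bigcup_M\T_M$ we define the speed by $v(0)=0$ and
\begin{equation*}
v(\rho)=\frac1\pi\,\frac{\sin(\pi\rho_1)\sin(\pi\rho_2)}{\sin(\pi(\rho_1+\rho_2))}.
\end{equation*}
It vanishes when $\rho_1\rho_2=0$. It is Lipschitz on each $\T_M$, because
its gradient
$(\sin^2\pi\rho_2,\sin^2\pi\rho_1)/\sin^2\pi(\rho_1+\rho_2)$ is bounded
there.

\subsection{The hydrodynamic limit}

\begin{theorem}[Lerouvillois and Toninelli \cite{LT}]\label{th:main}
For almost every $W$ the following holds. Let $M\ge1$ be an integer, let
$f\in\bar\Gamma_M$, and let $h_L\in\Gamma_M$, $L\in\N$, satisfy
\begin{equation}\label{eq:initial}
\sup_{\|x\|\le R}\Big|\frac1L h_L(\lfloor Lx\rfloor)-f(x)\Big|
\underset{L\to\infty}{\longrightarrow}0\qquad\text{for all }R>0 .
\end{equation}
Then, for all $R,T>0$,
\begin{equation*}
\sup_{\|x\|\le R,\ t\in[0,T]}
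\Big|\frac1L H(\lfloor Lx\rfloor,Lt;h_L,W)-u(x,t)\Big|
\underset{L\to\infty}{\longrightarrow}0,
\end{equation*}
where $u$ is the unique viscosity solution of
$\partial_tu+v(\nabla u)=0$ with $u(\cdot,0)=f$.
\end{theorem}

\begin{rem}\label{rem:meaning}
As in \cite{LT}, the equation is understood as
\begin{equation}\label{eq:HJ}
\partial_tu+\tilde v(\nabla u)=0,
\end{equation}
where $\tilde v:\R^2\to\R$ is any Lipschitz function equal to $v$ on
$\T_M$. By the standard theory \cite{Bar}, the solution exists, is unique
and satisfies $u(\cdot,t)\in\bar\Gamma_M$ for all $t$. In particular it
does not depend on the choice of $\tilde v$.
\end{rem}

An upper semicontinuous function $u_1$ on $\R^2\times[0,\infty)$ is a
\emph{subsolution} of \eqref{eq:HJ} if, for every $C^1$ function
$\varphi$, one has $\partial_t\varphi+\tilde v(\nabla\varphi)\le0$ at each
local maximum of $u_1-\varphi$ with $t>0$. Lower semicontinuous
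\emph{supersolutions} are defined with local minima and the opposite
inequality. A viscosity solution is a function that is both. We use the
following standard fact, proved in the Appendix.

\begin{prop}[Comparison principle]\label{prop:comparison}
Let $\tilde v$ and $f$ be Lipschitz and let $C>0$. If $u_1\le f+Ct$ is a
subsolution and $u_2\ge f-Ct$ is a supersolution of \eqref{eq:HJ}, then
$u_1\le u_2$.
\end{prop}

\section{Properties of the microscopic dynamics}\label{sec:micro}

\subsection{A maximum principle}\label{sec:max}

For $x\in\Z^2$, an integer $N\ge1$ and $t\ge N$, consider the box
\[
Q=\{(y,s)\in\Z^2\times\R:\ x-N\one\le y\le x,\ \ t-N\le s\le t\}.
\]
Let $\partial Q$ be the union of its three faces $y_1=x_1-N$,
$y_2=x_2-N$ and $s=t-N$.

\begin{prop}\label{prop:max}
Let $H,H'$ be the evolutions of two height functions under the same $W$,
and assume that both are finite. Then
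\[
H(x,t)-H'(x,t)\le\max_{\partial Q}\,(H-H').
\]
\end{prop}

\begin{proof}
After adding a constant to $H'$, we may assume that $H\le H'$ on
$\partial Q$, and we show that $H\le H'$ on $Q$. Fix $K'$ so large that
$F'=(H')^{K'}$ uses all the clocks of $Q$. Then $H\le F'$ on $\partial Q$.
The function $F'$ is a right-continuous step function of time, and $H^K$
is non-increasing in time. So the inequality $H^K\le F'$ on $\partial Q$
needs to be checked at finitely many points only, and it holds for some
$K\ge K'$. Put $F=H^K$. It suffices to prove $F\le F'$ on $Q$, since then
$H\le F'$ on $Q$ and we can let $K'\to\infty$.

Suppose that $F>F'$ somewhere in $Q$. Let $s$ be the first time at which
this happens, and let $y$ be a minimal site of the box with
$F(y,s)>F'(y,s)$. Then $(y,s)\notin\partial Q$, and $F'(y,\cdot)$ was
lowered at time $s$ by a ring at some site $y-j\one$, $j\ge0$. Thus
\[
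F'(y,s)=\mu+j,\qquad\text{where }\mu=\mu_{y-j\one}(F'(\cdot,s^-)).
\]
If $j=0$, the same ring acts on $F$, and
$F(y,s)\le\mu_y(F(\cdot,s^-))\le\mu$. If $j\ge1$, then \eqref{eq:height},
the minimality of $y$ and \eqref{eq:update} give
\[
F(y,s)\le F(y-\one,s)+1\le F'(y-\one,s)+1\le\mu+j .
\]
In both cases $F(y,s)\le F'(y,s)$, a contradiction.
\end{proof}

\subsection{A lower bound on the height}\label{sec:bound}

The next estimate is the only place where the assumption
$h_L\in\Gamma_M$ enters.

\begin{prop}\label{prop:bound}
Let $C=15M$, $x\in\Z^2$ and $t>0$. With probability at least
$1-2^{1-Ct}$,
\[
H(x,t;h,W)\ge h(x)-Ct\qquad\text{for all }h\in\Gamma_M .
\]
\end{prop}

\begin{proof}
Suppose that $F=H^K(\cdot,\cdot\,;h,W)$ satisfies $F(x,t)<h(x)-Ct$ for
some $K$ and some $h\in\Gamma_M$. Let $(x-j_1\one,s_1)$ be the last ring
up to time $t$ that changed the height at $x$. By \eqref{eq:update} and
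\eqref{eq:height},
\[
F(x,t)\ge j_1+F(x-(j_1+1)\one,s_1^-).
\]
Repeat this step from the site $x-(j_1+1)\one$ at time $s_1^-$, and so on,
until reaching a site whose height has not yet changed. We obtain a chain
of rings $(x-j_i\one,s_i)$ with $0\le j_1<\dots<j_k$ and
$t\ge s_1>\dots>s_k$. With $r=j_k+1$, it satisfies
\[
F(x,t)\ge r-k+h(x-r\one)\ge h(x)-k+\lfloor r/M\rfloor .
\]
Therefore $k>Ct$ and $r<Mk$. For each $k>Ct$, the expected number of
chains of length $k$ with $j_k<Mk$ is
\[
\binom{Mk}{k}\frac{t^k}{k!}\le\Big(\frac{e^2Mt}{k}\Big)^k\le2^{-k}.
\]
Summing over $k>Ct$ concludes the proof.
\end{proof}

\section{The wedge}\label{sec:wedge}

Let $h^\wedge(x)=\max\{0,\min(x_1,x_2)\}$ and
$G(x,t)=H(x,t;h^\wedge,W)$. Although $h^\wedge$ belongs to no $\Gamma_M$,
its evolution is finite, because by \eqref{eq:update} heights stay
non-negative. They therefore stay equal to zero outside the quadrant
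$\{x\ge\one\}$, and $G(x,\cdot)$ depends only on the clocks at the
finitely many sites $y$ with $\one\le y\le x$.

\subsection{The law at a fixed time}

Fix $n\ge1$. For $1\le i\le n$, the function $m\mapsto G((i,m),t)$ climbs
from $0$ to $i$ by unit steps. We record the positions
$\xi^i_1<\dots<\xi^i_i$ of these steps, so that
\begin{equation}\label{eq:count}
G((i,m),t)=\#\{k:\ \xi^i_k(t)<m\}.
\end{equation}
Initially $\xi^i_k=k-1$. The conditions \eqref{eq:height} become
\begin{equation}\label{eq:pattern}
\xi^{i+1}_k\le\xi^i_k<\xi^{i+1}_{k+1}\qquad(1\le k\le i<n).
\end{equation}
An integer array satisfying \eqref{eq:pattern} is called a \emph{pattern},
and $\xi^i$ is its $i$-th row. We call a pair of equal entries
$\xi^i_k=\xi^{i+1}_k$ a \emph{contact}.

By \eqref{eq:update}, a ring at $(i,m)$ has an effect if and only if
$m=\xi^i_k+1$ for some entry $\xi^i_k$ that is not in contact with the
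previous row. It then adds one to this entry, and to every entry
$\xi^{i+j}_{k+j}$ that equals $\xi^i_k+j$. So $\xi(t)$ is a Markov chain
with bounded rates; in particular no step escapes to infinity. It is the
blocking and pushing dynamics of \cite{BF}.

Let $w_t(a)=e^{-t}t^a/a!$ for integers $a\ge0$, and $w_t(a)=0$ for $a<0$.
For $X\in\Z^n$ put
\[
D_t(X)=\det\big[w_t(X_k-j)\big]_{0\le j<n,\ 1\le k\le n}.
\]

\begin{lem}\label{lem:law}
For every pattern $\xi$, we have $\mathbb P(\xi(t)=\xi)=D_t(\xi^n)$.
\end{lem}

\begin{proof}
Call a sequence of entries
$\xi^i_k,\xi^{i+1}_{k+1},\dots,\xi^{i+c}_{k+c}$, $c\ge0$, a \emph{run} if
its values are consecutive increasing integers. The transitions, all of
rate one, are the shifts of a run by $+1$ that produce a pattern. Fix a
pattern $\xi$ with $B$ contacts. Let $X=\xi^n$, and let $X^{(k)}$ be $X$
with its $k$-th entry decreased by one.

A transition out of $\xi$ is determined by the first entry of the run.
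This can be any entry not in contact with the previous row, so there are
$\binom{n+1}{2}-B$ such transitions.

A transition into $\xi$ is determined by the last entry of the run: to
undo it, one must shift back the longest run that ends there. The result
is a pattern if and only if no entry of this run is in contact with the
next row. Now suppose that an entry $\xi^i_k$ of the run, other than the
last, has such a contact. Then $\xi^{i+1}_{k+1}=\xi^{i+1}_k+1$. If
$i+1<n$, this forces $\xi^{i+1}_{k+1}$ to be in contact with the next row
too, by \eqref{eq:pattern}. So only the last entry needs to be inspected,
and there are two cases.
\begin{itemize}
\item The last entry is in a row $i<n$. It can be any entry not in contact
with the next row. This gives $\binom n2-B$ transitions, all from patterns
with last row $X$.
\item The last entry is $X_k$. This gives one transition, from a pattern
with last row $X^{(k)}$, unless $X_k=X_{k-1}+1$. In the excluded case
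$D_t(X^{(k)})=0$.
\end{itemize}
The number $B$ cancels, and Kolmogorov's forward equation for the function
$\xi\mapsto D_t(\xi^n)$ reduces to
\[
\partial_tD_t(X)=\sum_{k=1}^nD_t(X^{(k)})-nD_t(X).
\]
This holds because $\partial_tw_t(a)=w_t(a-1)-w_t(a)$. Moreover,
$D_0(\xi^n)$ is the indicator of $\xi^n=(0,\dots,n-1)$, that is, of the
initial pattern. Finally, both sides of the claimed identity vanish on
patterns with a negative entry. On the other patterns the forward equation
has a unique solution, by induction on the sum of the entries.
\end{proof}

For $t>0$, let $c_0,c_1,\dots$ be the orthonormal polynomials for the
weight $w_t$, with positive leading coefficients. These are the Charlier
polynomials, and they satisfy \cite[Section 9.14]{KLS}
\begin{equation}\label{eq:rec}
a\,c_j(a)=\sqrt{(j+1)t}\;c_{j+1}(a)+(j+t)\,c_j(a)+\sqrt{jt}\;c_{j-1}(a).
\end{equation}
The next lemma is a standard property of determinantal processes
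\cite{HKPV}.

\begin{lem}\label{lem:bernoulli}
The variable $G((n,m),t)$ has the law of a sum of $n$ independent
Bernoulli variables, and its mean is
$\sum_{j<n}\sum_{a<m}c_j(a)^2w_t(a)$.
\end{lem}

\begin{proof}
Let $\Delta(X)=\prod_{j<k}(X_k-X_j)$. Since
$w_t(a-j)=t^{-j}a(a-1)\cdots(a-j+1)\,w_t(a)$, the determinant $D_t(X)$ is
proportional to $\Delta(X)\prod_kw_t(X_k)$. By Weyl's dimension formula,
the number of patterns with last row $X$ is $\Delta(X)/\prod_{j<n}j!$.
As $\Delta(X)$ is proportional to $\det[c_j(X_k)]$, the law of $\xi^n(t)$
is proportional to $\det[c_j(X_k)]^2\prod_kw_t(X_k)$. Then
\eqref{eq:count} and the Cauchy--Binet formula give
\[
\E\big[\lambda^{G((n,m),t)}\big]=\det\big(I+(\lambda-1)A\big),\qquad
A=\Big[\sum_{a<m}c_i(a)c_j(a)w_t(a)\Big]_{0\le i,j<n},
\]
where the normalization is fixed by taking $\lambda=1$. The matrix $A$ is
symmetric with $0\le A\le I$. So the determinant is the generating
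function of a sum of independent Bernoulli variables whose parameters are
the eigenvalues of $A$. The mean is the trace of $A$.
\end{proof}

\subsection{The limit shape}

For $x\in\R^2$ and $t>0$, define the continuous function
\begin{equation*}
g(x,t)=\frac1\pi\,\mathrm{Area}\big\{\zeta\in\mathbb C:\
|\zeta|^2<x_1,\ \ |\zeta-\sqrt t\,|^2<x_2\big\}.
\end{equation*}
For $y\in\R^2$, the rescaled evolution of the wedge with vertex $y$ is
\[
G^y_L(x,t)=\frac1L\,H\big(\lfloor Lx\rfloor,Lt;\,
h^\wedge(\cdot-\lfloor Ly\rfloor),W\big).
\]

\begin{prop}\label{prop:wedge}
Almost surely, for every $y\in\Q^2$, we have $G^y_L(x,t)\to g(x-y,t)$
locally uniformly on $\R^2\times(0,\infty)$.
\end{prop}

\begin{proof}
Fix $x_1,x_2,t>0$. For $\kappa>0$ and $j=\lfloor L\kappa\rfloor$, let
$\nu_{L,\kappa}$ be the probability measure that gives mass
$c_j(a)^2w_{Lt}(a)$ to the point $a/L$, where the polynomials are those of
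the weight $w_{Lt}$. Its $r$-th moment is the coefficient of $c_j$ in the
expansion of $(a/L)^rc_j$, which is computed by applying \eqref{eq:rec}
$r$ times. At indices $L\kappa+O(1)$ and time $Lt$, the three coefficients
in \eqref{eq:rec}, divided by $L$, tend to $\sqrt{\kappa t}$, $\kappa+t$
and $\sqrt{\kappa t}$. So the $r$-th moment tends to
\[
\int_0^{2\pi}\big(\sqrt{\kappa t}\,e^{i\theta}+\kappa+t
+\sqrt{\kappa t}\,e^{-i\theta}\big)^r\,\frac{d\theta}{2\pi}
=\int_0^{2\pi}\big|\sqrt\kappa\,e^{i\theta}-\sqrt t\,\big|^{2r}\,
\frac{d\theta}{2\pi}.
\]
Hence $\nu_{L,\kappa}$ converges weakly to the law of
$|\sqrt\kappa\,e^{i\theta}-\sqrt t|^2$ with $\theta$ uniform, which has
compact support and no atoms. By Lemma \ref{lem:bernoulli} and dominated
convergence,
\begin{align*}
\E\,G^0_L(x,t)
&=\int_0^{\lfloor Lx_1\rfloor/L}
\nu_{L,\kappa}\big([0,\lfloor Lx_2\rfloor/L)\big)\,d\kappa\\
&\longrightarrow\int_0^{x_1}\!\!\int_0^{2\pi}
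\chi\big\{|\sqrt\kappa\,e^{i\theta}-\sqrt t|^2<x_2\big\}\,
\frac{d\theta}{2\pi}\,d\kappa=g(x,t),
\end{align*}
where $\chi$ denotes an indicator and the last step uses the polar
coordinates $\zeta=\sqrt\kappa\,e^{i\theta}$. By Lemma
\ref{lem:bernoulli} and Hoeffding's inequality, $G^0_L(x,t)$ deviates from
its mean by more than $\eps$ with probability at most
$2e^{-2\eps^2L/x_1}$, which is summable in $L$.

The law of $W$ is translation invariant, and integer parts change the
rescaled heights by $O(1/L)$. The Borel--Cantelli lemma therefore gives,
almost surely, $G^y_L(x,t)\to g(x-y,t)$ for all rational $x,y,t$ with
$t>0$. (Both sides vanish unless $x>y$.) The convergence is locally
uniform, because $G^y_L$ is monotone in each of its three variables and
$g$ is continuous.
\end{proof}

\begin{lem}\label{lem:gradient}
For every $t>0$ and every $\rho$ in the interior of $\T$, there is
$x\in\R^2$ such that $g$ is $C^1$ near $(x,t)$ and
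\[
\nabla g(x,t)=\rho,\qquad \partial_tg(x,t)=-v(\rho).
\]
\end{lem}

\begin{proof}
Choose $\zeta$ in the upper half-plane so that the triangle with vertices
$0,\sqrt t,\zeta$ has angle $\pi\rho_1$ at $0$ and angle $\pi\rho_2$ at
$\sqrt t$. Let $x=(|\zeta|^2,|\zeta-\sqrt t|^2)$. The two circles in the
definition of $g$ cross transversally at $\zeta$ and $\bar\zeta$, so $g$
is smooth near $(x,t)$.

The derivative of the area with respect to the radius $\sqrt{x_i}$ is the
length $2\pi\rho_i\sqrt{x_i}$ of the corresponding boundary arc. This
gives $\partial_{x_i}g=\rho_i$. Its derivative with respect to the
distance $\sqrt t$ between the centers is minus the length
$2\,\mathrm{Im}\,\zeta$ of the common chord. By the law of sines,
\[
\partial_tg=-\frac{\mathrm{Im}\,\zeta}{\pi\sqrt t}
=-\frac{\sin(\pi\rho_1)}{\pi}\,\frac{|\zeta|}{\sqrt t}
=-\frac{\sin(\pi\rho_1)\sin(\pi\rho_2)}{\pi\sin(\pi(\rho_1+\rho_2))}.
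\qedhere
\]
\end{proof}

\section{Identification of the limit}\label{sec:ident}

\subsection{Relaxed limits}

Fix $W$ such that the conclusion of Proposition \ref{prop:wedge} holds and
such that, for every $M$ and every rational $(x,t)$ with $t>0$, the bound
of Proposition \ref{prop:bound} holds at $(\lfloor Lx\rfloor,Lt)$ for all
large $L$. By the Borel--Cantelli lemma, almost every $W$ has these
properties. The rest of the proof is deterministic.

Let $M,f,h_L$ be as in Theorem \ref{th:main}. For $z=(x,t)$, set
$H_L(z)=L^{-1}H(\lfloor Lx\rfloor,Lt;h_L,W)$ and
\[
\uu(z)=\limsup_{L\to\infty,\ z'\to z}H_L(z'),\qquad
\lu(z)=\liminf_{L\to\infty,\ z'\to z}H_L(z').
\]
These functions are upper and lower semicontinuous, respectively. Like
$H_L$, they are non-decreasing in $x_1,x_2$ and non-increasing in $t$.
With $C=15M$, they satisfy
\begin{equation}\label{eq:sandwich}
f(x)-Ct\le\lu(x,t)\le\uu(x,t)\le f(x).
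\end{equation}
The upper bound follows from \eqref{eq:initial}. For the lower bound, take
rational $x'<x$ and $t'>t$. Monotonicity and the choice of $W$ give
$\lu(x,t)\ge\liminf_LH_L(x',t')\ge f(x')-Ct'$, and we let
$(x',t')\to(x,t)$.

\subsection{Viscosity inequalities}

\begin{prop}\label{prop:key}
Let $z_0=(x_0,t_0)$ with $t_0>0$, let $\varphi$ be $C^1$, and let $\rho$
be in the interior of $\T$.
\begin{enumerate}
\item If $\uu-\varphi$ has a local maximum at $z_0$ and
$\rho<\nabla\varphi(z_0)$, then $\partial_t\varphi(z_0)+v(\rho)\le0$.
\item If $\lu-\varphi$ has a local minimum at $z_0$ and
$\rho>\nabla\varphi(z_0)$, then $\partial_t\varphi(z_0)+v(\rho)\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (1) fails. Then
$(\rho,-v(\rho))<(\nabla\varphi,\partial_t\varphi)(z_0)$ in all three
coordinates. By Lemma \ref{lem:gradient}, there is a vertex $y$ such that
$\psi(x,t)=g(x-y,t)$ is $C^1$ near $z_0$ and
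\[
(\nabla\psi,\partial_t\psi)(z_0)<(\nabla\varphi,\partial_t\varphi)(z_0).
\]
This condition is open, so we can take $y\in\Q^2$. Near $z_0$, the
function $\varphi-\psi$ is strictly increasing in each variable. Hence,
for some $\delta\in(0,t_0)$,
\begin{equation}\label{eq:strict}
(\uu-\psi)(z)<(\uu-\psi)(z_0)\qquad
\text{for all }z\in z_0+[-\delta,0]^3,\ z\ne z_0 .
\end{equation}

Along a subsequence, choose $z_L=(x_L,t_L)\to z_0$ with
$H_L(z_L)\to\uu(z_0)$. Apply Proposition \ref{prop:max} to the box $Q$
with last corner $(\lfloor Lx_L\rfloor,Lt_L)$ and side
$\lfloor L\delta\rfloor$. It gives a point $z_L'\in L^{-1}\partial Q$ with
\[
(H_L-G^y_L)(z_L)\le(H_L-G^y_L)(z_L').
\]
Along a further subsequence, $z'_L$ converges to a point
$z'\in z_0+[-\delta,0]^3$ with $\|z'-z_0\|_\infty=\delta$. Proposition
\ref{prop:wedge} and the definition of $\uu$ now give
$(\uu-\psi)(z_0)\le(\uu-\psi)(z')$, contradicting \eqref{eq:strict}.

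The proof of (2) is the same with all inequalities reversed, and with
Proposition \ref{prop:max} applied to $G^y_L-H_L$.
\end{proof}

\subsection{Conclusion}

It remains to deal with slopes on or beyond the boundary of $\T$. Let
$\sigma=1-1/(M+1)$, and write $p^+=(\max(p_1,0),\max(p_2,0))$ for
$p\in\R^2$. Define
\[
\Pi(p)=\frac{\sigma\,p^+}{\max\{\sigma,\ p_1^++p_2^+\}},\qquad
\tilde v=v\circ\Pi .
\]
The map $\Pi$ is a Lipschitz retraction of $\R^2$ onto $\T_{M+1}$. So
$\tilde v$ is Lipschitz and equals $v$ on $\T_{M+1}\supset\T_M$, and it is
an admissible choice in Remark \ref{rem:meaning}.

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Step 1: $\uu$ is a subsolution of \eqref{eq:HJ}.} Let $\uu-\varphi$
have a local maximum at $z_0$ with $t_0>0$, and put
$(p,q)=(\nabla\varphi,\partial_t\varphi)(z_0)$. Since $\uu$ is
non-increasing in time, $q\le0$. If $\min(p_1,p_2)\le0$, then
$\tilde v(p)=0$, so $q+\tilde v(p)\le0$. Otherwise, Proposition
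\ref{prop:key}(1) applies to $\rho=(1-\eps)\Pi(p)$, and letting $\eps\to0$
gives the same inequality.

\emph{Step 2: a supersolution below $\lu$.} Define
\[
\hat u(x,t)=\inf_{\lambda\ge0}\big\{\lu(x-\lambda\one,t)+\sigma\lambda\big\}.
\]
By \eqref{eq:sandwich} and because $f\in\bar\Gamma_M$, the expression in
braces is at least
\[
f(x)-Ct+\frac{\lambda}{M(M+1)},
\]
and at $\lambda=0$ it is at most $f(x)$. Hence $f-Ct\le\hat u\le\lu$, and
only the values $\lambda\le CM(M+1)t$ matter. It follows that the infimum
is attained and that $\hat u$ is lower semicontinuous. Also, $\hat u$ is
non-decreasing in $x_1,x_2$, and
$\hat u(x+\eps\one,t)\le\hat u(x,t)+\sigma\eps$ for $\eps>0$.

Let $\hat u-\varphi$ have a local minimum at $z_0$ with $t_0>0$, and
define $(p,q)$ as before. The last two properties of $\hat u$ give $p\ge0$
and $p_1+p_2\le\sigma$. Thus $p\in\T_{M+1}$ and $\tilde v(p)=v(p)$. If
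$\lambda$ attains the infimum at $z_0$, then
$\lu-\varphi(\cdot+\lambda\one,\cdot)$ has a local minimum at
$(x_0-\lambda\one,t_0)$. Applying Proposition \ref{prop:key}(2) there with
$\rho=p+\eps\one$, and letting $\eps\to0$, we get $q+\tilde v(p)\ge0$. So
$\hat u$ is a supersolution.

\emph{Step 3: comparison.} Proposition \ref{prop:comparison} gives
$\uu\le\hat u$, while $\hat u\le\lu\le\uu$. The three functions therefore
coincide. Their common value is a viscosity solution of \eqref{eq:HJ},
equal to $f$ at time zero by \eqref{eq:sandwich}, so it is $u$. Finally,
$\uu=\lu=u$ says that $H_L(z_L)\to u(z)$ whenever $z_L\to z$, along any
subsequence. As $u$ is continuous, this is uniform convergence on compact
subsets of $\R^2\times[0,\infty)$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:comparison}}

This is the usual doubling of variables; see for instance \cite{Bar}.
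Suppose that $u_1(z_*)>u_2(z_*)$ at some $z_*=(x_*,t_*)$, and fix $T>t_*$.
For $x,y\in\R^2$ and $t,s\in[0,T)$, let
\begin{multline*}
\Phi(x,t,y,s)=u_1(x,t)-u_2(y,s)-\frac{\|x-y\|^2+(t-s)^2}{2\eps}\\
-\frac{\eta}{T-t}-\frac{\eta}{T-s}-\beta\sqrt{1+\|x\|^2}.
\end{multline*}
Choose $\eta,\beta>0$ so small that $\gamma=\Phi(z_*,z_*)>0$ and
$\beta\Lip(\tilde v)<2\eta/T^2$. By assumption,
\[
u_1(x,t)-u_2(y,s)\le\Lip(f)\|x-y\|+C(t+s).
\]
So the upper semicontinuous function $\Phi$ attains its maximum, and at a
maximizer $\|x-y\|+|t-s|\to0$ as $\eps\to0$. The maximum is at least
$\gamma$, so the same bound forces $t,s>0$ for small $\eps$. With
$p=(x-y)/\eps$ and $q=(t-s)/\eps$, the two viscosity inequalities read
\[
q+\frac{\eta}{(T-t)^2}
+\tilde v\Big(p+\frac{\beta x}{\sqrt{1+\|x\|^2}}\Big)
\le0\le q-\frac{\eta}{(T-s)^2}+\tilde v(p).
\]
They imply $2\eta/T^2\le\beta\Lip(\tilde v)$, a contradiction. \qed

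\end{document}
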